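\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\setlist[enumerate]{label=\arabic*)}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\row}{{\rm row}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\sign}{{\rm sign}}
\newcommand{\soft}{{\rm soft}}
\newcommand{\argmin}{\operatorname*{arg\,min}}
\newcommand{\bsvm}{\hat\beta^{\rm svm}}
\newcommand{\bbp}{\hat\beta^{\rm bp}}

\begin{document}

\title{The Geometry and the Threshold of Support Vector Proliferation in $\ell_1$ Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
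The hard-margin $\ell_1$ support vector machine coincides with basis pursuit exactly when every observation is a support vector. Ardeshir, Sanford and Hsu conjectured that, for $n$ observations with Gaussian features, this requires a dimension of larger order than the Euclidean threshold $n\log n$. We show that the critical order is $n^3/\sqrt{\log n}$. At this order, the number of observations that are not support vectors has a Poisson limit with an explicit mean, which is the same for all independent subgaussian features. The proof starts from a leave-one-out description of the support vectors. It also gives the exact asymptotic risk of noisy basis pursuit for subgaussian designs. Finally, for Gaussian features, we show that no symmetric norm requires more dimensions than the $\ell_1$-norm.
\end{abstract}

\noindent{\bf Keywords:} support vector machine, basis pursuit, interpolation, random polytope, phase transition, universality.

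\smallskip
\noindent{\bf MSC 2020:} Primary 62H30; Secondary 60D05, 52A22.

\section{Introduction}

Consider a design matrix $X\in\R^{n\times p}$ with rows $x_1',\dots,x_n'$ and a vector of labels $y\in\{-1,1\}^n$. When $\rk(X)=n$, infinitely many linear classifiers separate the data, and a norm is used to choose among them. The hard-margin $\ell_1$ support vector machine (SVM) is
$$
\bsvm=\argmin\|b\|_1\quad\text{subject to}\quad y_ix_i'b\ge1\ \text{ for all } i.
$$
It is a standard sparse classifier \citep{BM98} and is closely tied to boosting \citep{RZH04}. Treating the labels as numerical responses leads instead to basis pursuit (BP),
$$
\bbp=\argmin\|b\|_1\quad\text{subject to}\quad Xb=y.
$$
Whenever such a problem has several minimizers, we select the one with the smallest Euclidean norm. Observation $i$ is a \emph{support vector} if $y_ix_i'\bsvm=1$. We study the number of remaining observations,
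$$
N=|\{i:y_ix_i'\bsvm>1\}|.
$$

\subsection{Support vector proliferation}

The event $N=0$ is called \emph{support vector proliferation}. It is equivalent to $\bsvm=\bbp$, so on this event classification and regression return the same estimator.

For the Euclidean norm, the phenomenon is well understood. \cite{M21} and \cite{HMX21} showed that it occurs once $p$ is a large multiple of $n\log n$. \cite{ASH21} proved a matching lower bound and located the threshold for standard Gaussian features at $2n\log n$.

The latter authors also considered the $\ell_1$-norm. On the basis of simulations, they conjectured that its transition occurs at a dimension of larger order than $n\log n$. Their Theorem~6, obtained by counting faces of a random polytope, excludes proliferation only in a range below the Euclidean threshold. We are not aware of a later improvement. Theorem~\ref{thm:main} settles the question: the transition occurs at $p\asymp n^3/\sqrt{\log n}$, and we determine the limiting probability throughout the transition.

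\subsection{The row span and the faces of the cube}

The geometry of our problem resembles that of \cite{ST20}, who read off the uniqueness and the sparsity pattern of an estimator from the faces of the dual unit ball that are met by $\row(X)$. For BP, the dual ball is the cube $[-1,1]^p$. The solution selects a face, and $\row(X)$ meets this face in a point $X'z$. The face describes which \emph{variables} are used. Proliferation is decided by the signs of the coefficient vector $z$, which has one entry for each \emph{observation}.

These signs can be tested by deleting observations (Proposition~\ref{prop:char}). Roughly speaking, observation $i$ fails to be a support vector when the BP solution computed without it gives it a margin above one. This margin is close to a centered normal variable with variance about $1/\log(p/n)$. The largest of $n$ such margins reaches one when $\log(p/n)\approx2\log n$, which explains the exponent $3$.

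Two things are needed to turn this into a proof. The variance must be known with relative error $o(1/\log n)$, and the margins must be nearly independent. Both follow once we show that all sparse near-minimizers of BP lie in a very thin Euclidean shell (Proposition~\ref{prop:shell}).

\subsection{Related works}

The leave-one-out description of proliferation is due to \cite{HMX21} in the Euclidean case. The description of the $\ell_1$ case through the dual solution and the facets of a polytope appears in \cite{ASH21}. Proposition~\ref{prop:char} adapts these ideas so as to allow ties and to count the exceptional observations. \cite{LS22} analyze the $\ell_1$ SVM when $p$ is proportional to $n$.

For Gaussian designs, \cite{WDY22} proved that the risk of noisy BP is asymptotically $\sigma^2/\log(p/n)$. This first-order rate suggests the exponent $3$, but does not determine the order of the threshold or the dependence between the margins. Like them, we use the comparison inequality of \cite{G88}, in the form given by \cite{TOH15}.

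To leave the Gaussian setting, we use the Lindeberg method \citep{C06} and the idea of \cite{OT18} to treat the few large coordinates of a vector separately. The error terms in \cite{OT18} grow polynomially with the ambient dimension, which is too costly when $p$ is near $n^3$. In Lemma~\ref{lem:compare}, the dimension enters only through $\log p$.

\subsection{Notation and structure}

We write $[n]=\{1,\dots,n\}$. The matrices $X_J$ and $X^I$ consist of the columns in $J$ and of the rows in $I$, respectively. The norm of a matrix is its operator norm. A vector is $k$-sparse if it has at most $k$ non-zero entries. The standard normal tail function is $\bar\Phi$. Limits are taken as $n\to\infty$ with $p=p(n)$. An event has \emph{overwhelming probability} if its complement has probability $O(n^{-c})$ for every $c>0$. The solution of an infeasible problem is set to zero.

Section~\ref{sec:main} states the threshold, the characterization behind it, and the result on noisy BP. Section~\ref{sec:sym} turns to other norms, and Section~\ref{sec:concl} concludes. The proofs are in Appendix~\ref{app}.

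\section{The threshold for support vector proliferation}\label{sec:main}

We use the following two assumptions.
\begin{itemize}
\item[(A)] The entries of $X$ are independent with mean zero and variance one, and $\E\exp(X_{ij}^2/K^2)\le2$ for a fixed constant $K$.
\item[(B)] We have $p/n\to\infty$ and $\log p\le(\log n)^4$.
\end{itemize}
The labels are deterministic. By conditioning, the results also hold for labels independent of $X$. Define
$$
\lambda_n=\left(\frac{n^3}{e^{3/2}\,p\,\sqrt{8\pi\log n}}\right)^{1/2}.
$$

\begin{theorem}[Threshold and limit law]\label{thm:main}\leavevmode
\begin{enumerate}
\item Assume (A) and (B). If $\lambda_n\to\lambda\in[0,\infty)$, then $N$ converges in distribution to a Poisson variable with mean $\lambda$. If $\lambda_n\to\infty$, then $N\to\infty$ in probability. In particular,
\begin{equation}\label{eq:main}
\P(N=0)-e^{-\lambda_n}\to0.
\end{equation}
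\item If $X$ has independent standard normal entries, then \eqref{eq:main} holds for every sequence $p\ge n$.
\end{enumerate}
\end{theorem}

For Gaussian features, proliferation therefore has probability tending to one if and only if $p\sqrt{\log n}/n^3\to\infty$. Its probability tends to zero if and only if this ratio tends to zero. This proves the conjectured separation from the Euclidean case.

The two transitions also differ in nature. The Euclidean transition is sharp. For the $\ell_1$-norm, multiplying $p$ by four only replaces the limiting probability by its square root. Hence there is no jump from zero to one within a constant factor of any threshold function.

Assumption (A) includes features with values in $\{-1,1\}$, as produced by the weak learners in boosting. In that case $\row(X)$ contains vertices of the cube, so BP is not unique for all responses \citep[Theorem~2]{ST20}. This is why we fixed a rule for breaking ties.

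\subsection{Characterizing the support vectors}

For $I\subseteq[n]$, let $\hat\beta^{(I)}$ be the BP solution computed from the observations outside $I$. The face of the cube selected by $\bbp$ is
$$
F=\{v\in[-1,1]^p: v_j=\sign(\bbp_j)\text{ whenever }\bbp_j\ne0\}.
$$

\begin{proposition}\label{prop:char}
Let $\rk(X)=n$.
\begin{enumerate}
\item Geometric characterization: If $N=0$, there is $z$ with $X'z\in F$ and $y_iz_i\ge0$ for all $i$. If there is $z$ with $X'z\in F$ and $y_iz_i>0$ for all $i$, then $N=0$.
\item Analytic characterization: If a set $I$ satisfies
$$
y_ix_i'\hat\beta^{(I)}>1\ \text{ for } i\in I\qquad\text{and}\qquad y_ix_i'\hat\beta^{(I\cup\{i\})}<1\ \text{ for } i\notin I,
$$
then $I$ is the set of observations that are not support vectors. Conversely, that set satisfies these conditions with $\le$ in place of $<$.
\end{enumerate}
Part 2) remains true if $\|.\|_1$ is replaced by any norm.
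\end{proposition}

\begin{example}
Let $y=(1,1)'$ and $X=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$. Then $\bbp=(1,-1)'$, and $F$ is the vertex $(1,-1)'$ of the square. It equals $X'z$ only for $z=(3,-1)'$, so there is no proliferation. Deleting the second observation gives the solution $(1,0)'$, under which that observation has margin $2$. This vector is $\bsvm$, and $N=1$.
\end{example}

\subsection{The risk of noisy basis pursuit}

The estimates behind Theorem~\ref{thm:main} also extend the Gaussian risk formula of \cite{WDY22} to subgaussian designs.

\begin{theorem}\label{thm:risk}
Assume (A) and (B). Let $Y=X\beta+\varepsilon$, where $\beta$ has $o(n/\log^2(p/n))$ non-zero entries. Suppose that $\varepsilon$ is independent of $X$, with independent entries from a fixed centered subgaussian law of variance $\sigma^2>0$. Then, uniformly over all minimizers $\hat\beta$ of $\|b\|_1$ subject to $Xb=Y$,
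$$
\log(p/n)\,\|\hat\beta-\beta\|_2^2\to\sigma^2\quad\text{in probability.}
$$
\end{theorem}

\section{Other symmetric norms}\label{sec:sym}

A norm is \emph{symmetric} if it is invariant under permutations and sign changes of the coordinates. Equivalently, its unit ball contains the signed permutahedron generated by each of its points. Examples are the $\ell_q$-norms and the sorted-$\ell_1$-norms of SLOPE. Among all these norms, the $\ell_1$-norm is the last to proliferate.

\begin{theorem}[Extremality of the $\ell_1$-norm]\label{thm:sym}
Let $X$ have independent standard normal entries and assume (B). Define the SVM and $N$ with an arbitrary symmetric norm, which may depend on $n$, in place of $\|.\|_1$. Then
$$
\P(N=0)\ge e^{-\lambda_n}-o(1).
$$
\end{theorem}

By Theorem~\ref{thm:main}, this bound cannot be improved.

\section{Conclusion and perspective}\label{sec:concl}

Classification and interpolation in the $\ell_1$-norm coincide only when the dimension is almost cubic in the sample size. The limit law at the transition is the same for all independent subgaussian features. For Gaussian features, no symmetric norm needs a larger dimension. Our results do not cover correlated or heavy-tailed features, or labels that depend on the features. Proposition~\ref{prop:char} is deterministic and applies in these settings too, so the task there is to control the leave-one-out solutions.

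\appendix

\section{Appendix -- Proofs}\label{app}

The letter $C$ denotes constants that do not depend on $n$, and $n$ is assumed large. The vectors $g$ and $h$ are independent standard normal vectors of the required dimensions. Except in Appendices~\ref{app:char} and \ref{app:ends}, assumption (B) is in force, so that $\log p=n^{o(1)}$.

\subsection{Facts about random matrices and sums}

We use Gaussian concentration for Lipschitz functions, Hoeffding's inequality for subgaussian sums, and the following four results.

\medskip\noindent\emph{Singular values} \citep[Theorem~4.6.1]{V18}. If $B\in\R^{m\times l}$ satisfies (A), then with probability at least $1-2e^{-x^2}$,
\begin{equation}\label{eq:sv}
\big|\|Bv\|_2-\sqrt m\big|\le C(\sqrt l+x)\quad\text{for all unit vectors } v.
\end{equation}

\noindent\emph{Gordon's inequality} (\citealp{G88}; \citealp[Theorem~3]{TOH15}). Let $G$ have independent standard normal entries, let $\mU,\mV$ be compact, and let $c$ be continuous. Let $\bar u$ be $u$ with the entries in a fixed, possibly empty, index set replaced by zero. For every $x$,
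\begin{equation}\label{eq:gordon}
\P\Big(\min_{u\in\mU}\max_{v\in\mV}\,[\bar u'Gv+c(u,v)]<x\Big)\le
2\,\P\Big(\min_{u\in\mU}\max_{v\in\mV}\,[\|v\|_2g'\bar u+\|\bar u\|_2h'v+c(u,v)]\le x\Big).
\end{equation}
The usual statement has $\bar u=u$. The present one follows by scaling the entries in the index set by a factor that tends to zero.

\medskip\noindent\emph{Cram\'er's theorem} \citep[see][]{FGL13}. Let $\xi_j$ be independent and centered with $\sum_j\E\xi_j^2=1$ and $|\E\xi_j^r|\le\frac12r!\,\epsilon^{r-2}\E\xi_j^2$ for all $r\ge3$. As $\epsilon\to0$, uniformly for $0\le x=o(\epsilon^{-1/3})$,
\begin{equation}\label{eq:cramer}
\P\Big(\sum_j\xi_j>x\Big)=(1+o(1))\,\bar\Phi(x).
\end{equation}

\noindent\emph{Convex projections} \citep[Theorem~1.1]{C14}. Let $r$ be the Euclidean projection of $h$ onto a closed convex set $T\ni0$. Let $x_*$ maximize $\E\max\{h'v:v\in T,\|v\|_2\le x\}-x^2/2$ over $x\ge0$. Then, for $d>0$,
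\begin{equation}\label{eq:chatterjee}
\P\big(|\|r\|_2-x_*|\ge d\big)\le3\exp\Big(-\frac{d^4}{32(x_*+d)^2}\Big).
\end{equation}

\subsection{Proof of Proposition~\ref{prop:char}}\label{app:char}

By linear programming duality,
\begin{equation}\label{eq:dual}
\min\{\|b\|_1:Xb=y\}=\max\{y'z:\|X'z\|_\infty\le1\},
\end{equation}
and the maximizers are the vectors $z$ with $X'z\in F$.

We record for later use that every BP minimizer is a convex combination of $n$-sparse minimizers. This is the kernel argument of \cite{ST20}. If a minimizer $b$ has more than $n$ non-zero entries, its support carries a vector $v\ne0$ with $Xv=0$. For small $\delta$, we have $\|b\pm\delta v\|_1=\|b\|_1\pm\delta z'Xv=\|b\|_1$. Thus $b$ is not a vertex of the polytope of minimizers.

\begin{proof}[Proof of Proposition~\ref{prop:char}]
\emph{1)} If $N=0$, then $\bbp$ solves the SVM problem, whose Lagrange multipliers provide $z$. Conversely, if $X'z\in F$, then every $b$ satisfies
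$$
\|b\|_1\ge z'Xb=\|\bbp\|_1+\sum_iy_iz_i\,(y_ix_i'b-1).
$$
When all $y_iz_i$ are positive, every SVM minimizer must therefore satisfy $Xb=y$.

\emph{2)} Let $\|.\|$ be any norm, and put $Q(b)=\|b\|+\delta\|b\|_2^2$. On a non-empty closed convex set, let $b_\delta$ minimize $Q$ and let $b_0$ be the selected minimizer of $\|.\|$. From $Q(b_\delta)\le Q(b_0)$ we get $\|b_\delta\|_2\le\|b_0\|_2$ and $\|b_\delta\|\to\|b_0\|$. Hence $b_\delta\to b_0$ as $\delta\downarrow0$.

Suppose that $I$ satisfies the strict inequalities. Let $b$ and $b^i$ be the analogues of $\hat\beta^{(I)}$ and $\hat\beta^{(I\cup\{i\})}$ for the objective $Q$. For small $\delta$, they satisfy the same inequalities. There is $z$ with $z_I=0$ such that $X'z$ is a subgradient of $Q$ at $b$. For $i\notin I$,
$$
0\ge Q(b^i)-Q(b)\ge z'X(b^i-b)=y_iz_i\,(y_ix_i'b^i-1),
$$
so $y_iz_i\ge0$. Every $c$ that satisfies the SVM constraints then has
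$$
Q(c)-Q(b)\ge\sum_{i\notin I}y_iz_i(y_ix_i'c-1)\ge0.
$$
Since $b$ satisfies these constraints, it minimizes $Q$ under them. Letting $\delta\downarrow0$ gives $\bsvm=\hat\beta^{(I)}$, which proves the first claim.

For the converse, let $I$ be the set of observations that are not support vectors. Order vectors lexicographically by $(\|b\|,\|b\|_2)$. If $b$ is strictly smaller than $\bsvm$, so is every point of the open segment between them. Such a vector $b$ must violate an SVM constraint outside $I$, since otherwise a small step from $\bsvm$ towards $b$ would be feasible. Each of $\hat\beta^{(I)}$ and $\hat\beta^{(I\cup\{i\})}$ is either equal to $\bsvm$ or strictly smaller. Therefore $\hat\beta^{(I)}=\bsvm$, and $y_ix_i'\hat\beta^{(I\cup\{i\})}\le1$ for $i\notin I$.
\end{proof}

\subsection{Facts about soft thresholding}

Let $Z$ be standard normal, and define $\tau>0$ by $m_0:=\P(|Z|>\tau)=n/p$. Put $m_r=\E(|Z|-\tau)_+^r$ for $r\ge1$. The map $\soft(x)=\sign(x)(|x|-\tau)_+$ is applied to vectors entrywise. Integration by parts gives $\E\,Z\,\soft(Z)=m_2+\tau m_1=m_0$. We can thus define $\theta\in(0,\pi/2)$, $t$, $M$ and $\Lambda_n$ by
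$$
\sin^2\theta=\frac{m_2}{m_0},\quad \cos^2\theta=\frac{\tau m_1}{m_0},\quad t=\tan\theta,\quad M=\frac{\sqrt n\cos\theta}{\tau},\quad\Lambda_n=n\bar\Phi(1/t).
$$
The numbers $M$ and $t$ will approximate $\|\bbp\|_1$ and $\|\bbp\|_2$.

\begin{lemma}\label{lem:scalar}
We have $t^2\sim2/\tau^2\sim1/\log(p/n)$, and $pm_r\le Cn$ for $r\le4$. If $\lambda_n\to\lambda\in[0,\infty]$, then $\Lambda_n\to\lambda$.
\end{lemma}

\begin{proof}
Since $\tau\to\infty$, expanding $e^{-x^2/2}$ gives, for each fixed $r\ge0$,
$$
m_r=\sqrt{\frac2\pi}\,e^{-\tau^2/2}\int_0^\infty x^re^{-\tau x-x^2/2}dx
=\sqrt{\frac2\pi}\,e^{-\tau^2/2}\frac{r!}{\tau^{r+1}}\Big(1-\frac{(r+1)(r+2)}{2\tau^2}+O(\tau^{-4})\Big).
$$
This yields $m_r\le Cm_0$, $\tau^2\sim2\log(p/n)$, and
$$
t^{-2}=\frac{\tau m_1}{m_2}=\frac{\tau^2+3}{2}+o(1).
$$
Using $e^{-\tau^2/2}\sim(n/p)\,\tau\sqrt{\pi/2}$, we obtain
$$
\Lambda_n^2\sim\frac{n^2e^{-3/2}e^{-\tau^2/2}}{\pi\tau^2}\sim\frac{n^3}{e^{3/2}\sqrt{2\pi}\,p\,\tau}\sim\lambda_n^2\Big(\frac{2\log n}{\log(p/n)}\Big)^{1/2}.
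$$
The last factor tends to one if $0<\lambda<\infty$. It is at most $1+o(1)$ if $\lambda=0$, and at least one if $\lambda=\infty$.
\end{proof}

The identity $1+s^2-(\cos\theta+s\sin\theta)^2=(s-t)^2\cos^2\theta$ shows that, for $t\le1$ and $s\ge0$,
\begin{equation}\label{eq:tangent}
\sqrt{1+s^2}-\cos\theta-s\sin\theta\ge\frac{(s-t)^2}{4\sqrt{1+s^2}}.
\end{equation}

\subsection{A comparison inequality for subgaussian matrices}

Set
$$
a=n^{-2/5},\qquad k=\lceil n^{4/5}\rceil,\qquad D=n^{0.41}.
$$
Apart from its $k$ largest entries, a unit vector has all entries bounded by $a$ in absolute value.

\begin{lemma}\label{lem:compare}
Let $B\in\R^{m\times l}$ with $m,l\le p+1$, and let $I\subseteq[m]$. Suppose that $B^I$ is deterministic with $\|B^I\|\le p$, and that the other entries satisfy (A). Write $\bar u$ for $u$ with the entries in $I$ replaced by zero.

Let $\mU\subseteq\R^m$ and $\mV\subseteq\R^l$ be non-empty compact sets of $4n$-sparse vectors in the Euclidean unit ball, on which $\|\bar u\|_\infty\le a$ and $\|v\|_\infty\le a$. Let $\psi$ be $p$-Lipschitz, and put
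\begin{align*}
V&=\min_{u\in\mU}\max_{v\in\mV}\,[u'Bv+\psi(u)],\\
V^\circ&=\min_{u\in\mU}\max_{v\in\mV}\,[u_I'B^Iv+\|v\|_2g'\bar u+\|\bar u\|_2h'v+\psi(u)].
\end{align*}
If $\P(V^\circ\ge x)\ge1/2$, then $\P(V\le x-n^{0.42})\le\exp(-n^{0.81})$ for $n\ge n_0(K)$.
\end{lemma}

\begin{proof}
\emph{Discretization.} Replace $\mU$ and $\mV$ by subsets that are $p^{-2}$-nets, of cardinality at most $\exp(Cn\log p)$. Call the resulting values $V_0(B)$ and $V_0^\circ$. By \eqref{eq:sv}, we have $\|B\|\le2p$, and hence $|V-V_0(B)|\le1$, outside an event of probability $2e^{-p}$. Similarly, $\P(V_0^\circ\ge x-1)\ge1/3$.

The variable $V_0^\circ$ is $\sqrt2$-Lipschitz in $(g,h)$, so $\E V_0^\circ\ge x-C$. Let $G$ be $B$ with its random entries replaced by independent standard normal ones. By \eqref{eq:gordon} and Gaussian concentration, for $\nu>0$,
\begin{equation}\label{eq:laplace}
\E e^{-\nu V_0(G)}\le2\,\E e^{-\nu V_0^\circ}\le2\exp(-\nu(x-C)+\nu^2).
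\end{equation}

\emph{Smoothing.} Take $\nu=n^{2/5}$ and $\gamma=n^{3/5}$. With sums running over the nets, define
$$
S_u=\sum_ve^{\gamma(u'Bv+\psi(u))},\qquad f(B)=-\frac1\gamma\log\sum_uS_u^{-1},\qquad\Psi=e^{-\nu f}.
$$
Then $|f-V_0|\le Cn\log p/\gamma$. Choose $u$ with probability proportional to $S_u^{-1}$, and then $v$ with probability proportional to $e^{\gamma u'Bv}$. Write $\langle\cdot\rangle$ for the resulting average.

Fix $i\notin I$ and $j$, and put $\xi=u_iv_j$. Adding $w$ to $B_{ij}$ changes $f$ by
$$
-\gamma^{-1}\log\E_u\big[(\E_{v|u}\,e^{\gamma w\xi})^{-1}\big].
$$
Differentiating at $w=0$ and using H\"older's inequality gives $|\partial_{ij}^rf|\le C\gamma^{r-1}\langle|\xi|^r\rangle$ for $r=1,2,3$. As $\nu\le\gamma$, it follows that
$$
|\partial_{ij}^3\Psi|\le C\nu\gamma^2\Theta_{ij},\qquad\text{where }\Theta_{ij}=\langle|u_iv_j|^3\rangle\Psi.
$$
We need two properties of $\Theta_{ij}$. First, $\sum_{i\notin I,j}\Theta_{ij}\le a^2\Psi$. Second, adding $w$ to $B_{ij}$ changes the probability of each pair $(u,v)$ by a factor at most $e^{4\gamma a^2|w|}$, and $\Psi$ by a factor at most $e^{\nu a^2|w|}$. Since $\gamma a^2\to0$, it changes $\Theta_{ij}$ by a factor at most $e^{|w|}$.

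\emph{Replacement.} For $q\in[0,1]$, form a matrix by taking each entry independently from $B$ with probability $q$, and from $G$ otherwise. Let $\E_q$ be the corresponding expectation. The derivative of $\E_q\Psi$ is the sum, over $i\notin I$ and $j$, of the change in $\E_q\Psi$ when entry $(i,j)$ is taken from $B$ rather than from $G$.

Expand $\Psi$ to second order in this entry around zero. The terms of order at most two cancel. The remainder is at most $C\nu\gamma^2\E_q\Theta^0_{ij}$, where $\Theta^0_{ij}$ is $\Theta_{ij}$ with the entry set to zero. Here we used the second property and the bound $\E|w|^3e^{|w|}\le C$, valid for both laws of the entry $w$. The same property gives
$$
\E_q\Theta_{ij}\ge\E_q\Theta_{ij}^0\;\E_qe^{-|w|}\ge e^{-1}\E_q\Theta^0_{ij}.
$$
Summing and using the first property, we find $|\frac{d}{dq}\E_q\Psi|\le C\nu\gamma^2a^2\,\E_q\Psi$. Therefore $\E\Psi(B)\le\exp(C\nu\gamma^2a^2)\,\E\Psi(G)$.

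Together with \eqref{eq:laplace} and Markov's inequality, this yields
$$
\P(V_0(B)\le x-d)\le2\exp\Big(-\nu\big[d-C-\nu-C\gamma^2a^2-Cn\log p/\gamma\big]\Big).
$$
Every term subtracted from $d$ is at most $n^{2/5+o(1)}$. Taking $d=n^{0.42}-1$ completes the proof.
\end{proof}

\subsection{Near-minimizers of basis pursuit}

In this subsection, $X$ satisfies (A) and has $n-O(1)$ rows. The vector $y$ is any deterministic vector with $\|y\|_2=\sqrt n+O(1)$ and $\|y\|_\infty\le\log n$. The numbers $\tau,\theta,t,M$ are still defined from $n$ and $p$. All bounds are uniform over such $X$ and $y$.

By \eqref{eq:sv}, Hoeffding's inequality and union bounds, the following hold with overwhelming probability.
\begin{itemize}
\item[(E1)] Every unit vector $z$ satisfies $\sqrt p/2\le\|X'z\|_2\le2\sqrt p$.
\item[(E2)] For every $J\subseteq[p]$ with $|J|=k$, the singular values of $X_J$ are within $D$ of $\sqrt n$, every $k\times k$ submatrix of $X_J$ has norm at most $D$, and $\|X_J'y\|_2\le D\sqrt n$.
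\end{itemize}
For (E1), take $x=\sqrt n$ in \eqref{eq:sv}. For (E2), take $x^2=3k\log p$ and use $\|X'y\|_\infty\le\sqrt n\log p$.

\begin{lemma}\label{lem:upper}
With overwhelming probability, $\min\{\|b\|_1:Xb=y\}\le M+5n^{0.42}$.
\end{lemma}

\begin{proof}
Fix a set $I$ of $k$ rows, and condition on $X^I$ with $\|X^I\|\le2\sqrt p$. We apply Lemma~\ref{lem:compare} with $B=X$ and $\psi(u)=-y'u$. Let $\mU$ consist of the unit vectors with $\|\bar u\|_\infty\le a$. Let $\mV$ consist of the $2n$-sparse vectors with $\|v\|_2\le1$, $\|v\|_\infty\le a$ and $\|v\|_1\le M+D$.

Consider $v=\soft(h)/(\sqrt n\cos\theta)$. Its number of non-zero entries is binomial with mean $n$, and
$$
\E\|v\|_1=M,\qquad\E\|v\|_2^2=t^2,\qquad\E h'v=\sqrt n/\cos\theta.
$$
By Lemma~\ref{lem:scalar}, the three variances are at most $C$, $C/n$ and $C\tau^2$. Also $\|h\|_\infty=O_\P(\sqrt{\log p})$ and $t\to0$. Thus $v\in\mV$ with probability tending to one, and
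$$
\big\|\,\|v\|_2g-y\big\|_2=\sqrt{n(1+t^2)}+O_\P(1)=h'v+O_\P(\tau).
$$
The entries of $v$ are independent and centered with variance $t^2/p$, so $\E\|X^Iv\|_2^2\le4k$. Using this $v$ for every $u$, we obtain, with probability tending to one,
$$
V^\circ\ge-\|X^Iv\|_2-\|y_I\|_2-\Big|h'v-\big\|\,\|v\|_2g-y\big\|_2\Big|\ge-3D.
$$

There are $\exp(n^{0.8+o(1)})$ sets $I$, and every unit vector belongs to one of the corresponding sets $\mU$. By Lemma~\ref{lem:compare}, with overwhelming probability every unit vector $z$ satisfies
$$
y'z\le(M+D)\|X'z\|_\infty+2n^{0.42}.
$$
By (E1), $\|X'z\|_\infty\ge1/2$. The right-hand side is therefore at most $(M+5n^{0.42})\|X'z\|_\infty$, and the claim follows from \eqref{eq:dual}.
\end{proof}

\begin{lemma}\label{lem:lower}
With overwhelming probability, the following holds for all $\Delta\ge0$ and all $3n$-sparse $b$ with $Xb=y$ and $\|b\|_1\le M+\Delta$. Let $s=\|b\|_2$, and let $\bar s$ be the Euclidean norm of $b$ without its $k$ largest entries in absolute value. Then
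\begin{equation}\label{eq:shell}
\frac{(s-t)^2}{4\sqrt{1+s^2}}+(s-\bar s)\sin\theta\le\frac{\tau\Delta}{\sqrt n}+2n^{-0.08}\sqrt{1+s^2}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $J$ with $|J|=k$, and condition on $X_J$ having the properties in (E2). We apply Lemma~\ref{lem:compare} with $B=(X,-y)'$, $I=J\cup\{p+1\}$ and
$$
\psi(u)=\tau\|\bar u\|_1+\sqrt n\sin\theta\,\|\bar u\|_2.
$$
Let $\mU$ consist of the $4n$-sparse unit vectors with $\|\bar u\|_\infty\le a$, and let $\mV=\{v:\|v\|_2\le1,\|v\|_\infty\le a\}$.

Only the first $p$ entries of $g$ matter, and for these $\E\|\soft(g)\|_2^2=n\sin^2\theta$. Moreover,
$$
|g'\bar u|\le\tau\|\bar u\|_1+\|\soft(g)\|_2\|\bar u\|_2.
$$
Hence, with probability tending to one, $\|v\|_2g'\bar u+\psi(u)\ge-D$ for all $u$ and $v$.

The remaining terms in $V^\circ$ equal $v'w$, where $w$ is the image of the unit vector $(u_J,u_{p+1},\|\bar u\|_2)$ under $W=(X_J,-y,h)$. With probability tending to one,
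$$
\|h\|_2\ge\sqrt n-D,\qquad\|h\|_\infty\le\log n,\qquad\|X_J'h\|_2+|y'h|\le D\sqrt n.
$$
Together with (E2), this shows that the smallest eigenvalue of $W'W$ is at least $n-CD\sqrt n$. It also shows that any $k$ rows of $W$ form a matrix of norm at most $3D$.

Let $\tilde w$ be $w$ with its $k$ largest entries in absolute value replaced by zero. Then $\|\tilde w\|_2\ge\sqrt n-CD$ and $\|\tilde w\|_\infty\le3D/\sqrt k$. Thus $v=\tilde w/\|\tilde w\|_2$ belongs to $\mV$, and $v'w\ge\sqrt n-CD$. We conclude that $V^\circ\ge\sqrt n-CD$ with probability tending to one.

By Lemma~\ref{lem:compare} and a union bound, $V\ge\sqrt n-2n^{0.42}$ for all $J$ with overwhelming probability. Given $b$, let $J$ index its $k$ largest entries and take $u=(b',1)'/\sqrt{1+s^2}\in\mU$. As $u'B=0$, we have $\psi(u)\ge V$. This gives
$$
\frac{\tau\|b\|_1}{\sqrt n}+\bar s\sin\theta\ge(1-2n^{-0.08})\sqrt{1+s^2}.
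$$
Now use $\tau M/\sqrt n=\cos\theta$ and \eqref{eq:tangent}.
\end{proof}

\begin{proposition}\label{prop:shell}
Let $\eta=n^{-1/60}$. Let $\mC$ be the convex hull of all $n$-sparse $b$ with $Xb=y$ and $\|b\|_1\le M+5n^{0.42}$. With overwhelming probability, $\mC$ contains all BP minimizers, has Euclidean diameter at most $\eta$, and satisfies
$$
\big|\|b\|_2-t\big|\le\eta\quad\text{and}\quad\|b\|_\infty\le\eta\qquad\text{for all }b\in\mC.
$$
\end{proposition}

\begin{proof}
The first claim follows from Lemma~\ref{lem:upper} and the kernel argument in Appendix~\ref{app:char}.

Let $b$ be one of the vectors generating $\mC$, or the midpoint of two of them. Apply \eqref{eq:shell} with $\Delta=5n^{0.42}$, and recall that $\tau$ and $1/\sin\theta$ are $n^{o(1)}$. We get $(s-t)^2\le n^{-0.08+o(1)}(1+s^2)$. Hence $s\le1$, and
$$
|s-t|\le n^{-0.04+o(1)},\qquad\|b\|_\infty^2\le s^2-\bar s^2\le n^{-0.08+o(1)}.
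$$
For two generating vectors $b$ and $c$, the parallelogram law now gives
$$
\|b-c\|_2^2=2\|b\|_2^2+2\|c\|_2^2-4\|(b+c)/2\|_2^2\le n^{-0.04+o(1)}.
$$
So $\mC$ has diameter at most $n^{-0.02+o(1)}=o(\eta)$, and the remaining claims follow.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection{The Poisson limit}\label{app:poisson}

\begin{proof}[Proof of part 1)]
Put $\mu_i=y_ix_i'\hat\beta^{(\{i\})}$ and $\rho=\eta\log n$. Fix an integer $r\ge1$.

\emph{Stability.} Let $i\in L\subseteq[n]$ with $|L|\le r$. Let $\mC_L$ be the set of Proposition~\ref{prop:shell} for the observations outside $L$. Since $\mC_{\{i\}}\subseteq\mC_L$, both $\hat\beta^{(\{i\})}$ and $\hat\beta^{(L)}$ lie in $\mC_L$ with overwhelming probability. Their difference then has Euclidean norm at most $\eta$, and it is independent of $x_i$. By Hoeffding's inequality and a union bound, with overwhelming probability,
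\begin{equation}\label{eq:stable}
|y_ix_i'\hat\beta^{(L)}-\mu_i|\le\rho\qquad\text{whenever } i\in L\text{ and }|L|\le r.
\end{equation}

\emph{Moments.} Condition on the rows outside $L$, and suppose that $b=\hat\beta^{(L)}$ satisfies the bounds of Proposition~\ref{prop:shell}. The variables $y_ix_i'b$, $i\in L$, are then independent. We may apply \eqref{eq:cramer} to each of them with $\epsilon=C\eta/t=n^{-1/60+o(1)}$. Because $1/t=n^{o(1)}$, for every fixed $c$ and uniformly in $i$ and $b$,
$$
\P(y_ix_i'b>1+c\rho)\sim\bar\Phi\Big(\frac{1+c\rho}{\|b\|_2}\Big)\sim\bar\Phi(1/t).
$$
Let $N_\pm=|\{i:\mu_i>1\pm2\rho\}|$. By \eqref{eq:stable}, the probability that $r$ given indices are all counted in $N_+$ is $(1+o(1))\bar\Phi(1/t)^r+o(n^{-r})$. The same holds for $N_-$. Consequently,
\begin{equation}\label{eq:moments}
\E[N_\pm(N_\pm-1)\cdots(N_\pm-r+1)]=(1+o(1))\Lambda_n^r+o(1).
\end{equation}

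\emph{The case $\Lambda_n\to\lambda<\infty$.} By \eqref{eq:moments}, $N_+$ converges to the Poisson law with mean $\lambda$, and $\E(N_--N_+)\to0$. So, with probability tending to one, no $\mu_i$ lies in $(1-2\rho,1+2\rho]$. If in addition $N_+<r$ and \eqref{eq:stable} holds, then $I=\{i:\mu_i>1+2\rho\}$ satisfies the strict inequalities of Proposition~\ref{prop:char}. Hence $N=N_+$. Since $r$ is arbitrary and $N_+$ is tight, $\P(N=N_+)\to1$.

\emph{The case $\Lambda_n\to\infty$.} By \eqref{eq:moments} and Chebyshev's inequality, $N_+\to\infty$ in probability. If $N<r$, the converse in Proposition~\ref{prop:char} and \eqref{eq:stable} give $\mu_i\le1+\rho$ for every support vector, so that $N_+<r$. Hence $N\to\infty$ in probability.

Lemma~\ref{lem:scalar} replaces $\Lambda_n$ by $\lambda_n$, and \eqref{eq:main} follows by passing to subsequences.
\end{proof}

\subsubsection{The remaining dimensions for Gaussian features}\label{app:ends}

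\begin{proof}[Proof of part 2)]
Passing to subsequences and using part 1), it suffices to treat two cases: $p\le Cn$, where $\lambda_n\to\infty$, and $\log p>(\log n)^4$, where $\lambda_n\to0$.

The law of the polytope $\{z:\|X'z\|_\infty\le1\}$ is rotation invariant. The maximizer $z$ in \eqref{eq:dual} is therefore almost surely unique, and is a vertex. If $\vartheta$ is its angle with $y$, then
$$
\frac{z}{\|z\|_2}=\frac{y}{\sqrt n}\cos\vartheta+U\sin\vartheta,
$$
where $U$ is uniform on the unit sphere of $y^\perp$. Writing $U$ as a normalized projected Gaussian vector shows that $\sqrt n\max_i(-y_iU_i)=(1+o_\P(1))\sqrt{2\log n}$. By Proposition~\ref{prop:char}, we have $N=0$ if $\cot\vartheta$ exceeds this maximum, and $N>0$ if $\cot\vartheta$ is below it.

\emph{Small $p$.} Every vertex has the form $(X_J')^{-1}v$ with $|J|=n$ and $v\in\{-1,1\}^n$. There are at most $3^p$ such vectors, and each has a uniformly distributed direction. For $\vartheta_0<\pi/2$, this gives $\P(\vartheta\le\vartheta_0)\le3^p(\sin\vartheta_0)^{n-1}$. The bound tends to zero for a small constant $\vartheta_0>0$. Thus $\cot\vartheta=O_\P(1)$ and $\P(N=0)\to0$.

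\emph{Large $p$.} Put $R=\sqrt{2\log p}$ and $\zeta=(\log n)^{-2}$. For a fixed unit vector $u$,
$$
\P\big(\|X'u\|_\infty<(1-\zeta/2)R\big)\le\exp\big(-2p\,\bar\Phi((1-\zeta/2)R)\big)\le\exp\Big(-\frac{p^{\zeta/2}}{CR}\Big)\le e^{-n^2},
$$
because $\zeta\log p\ge\sqrt{\log p}\ge(\log n)^2$. The unit sphere has a net of mesh $\zeta/(6\sqrt n)$ with at most $n^n$ points. With probability tending to one, all columns of $X$ have Euclidean norm at most $\sqrt n+2R$. Hence, with probability tending to one, $\|X'u\|_\infty\ge(1-\zeta)R$ for all unit vectors $u$. This gives $\|z\|_2\le1/((1-\zeta)R)$.

The vector $y/\|X'y\|_\infty$ is feasible in \eqref{eq:dual}, and $\|X'y\|_\infty\le\sqrt nR$ with probability tending to one. Therefore $y'z\ge\sqrt n/R$, and so $\cos\vartheta\ge1-\zeta$. It follows that $\cot\vartheta\ge(\log n)/2$, and $\P(N=0)\to1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:risk}}

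\begin{proof}
Condition on $\varepsilon$, and divide $Y$, $\beta$ and $\varepsilon$ by $\|\varepsilon\|_2/\sqrt n=\sigma+o_\P(1)$. Then $\|\varepsilon\|_2=\sqrt n$, and $\|\varepsilon\|_\infty\le\log n$ with probability tending to one. We apply Lemmas~\ref{lem:upper} and \ref{lem:lower} with $y=\varepsilon$.

Let $\hat\beta$ be an $n$-sparse minimizer or the midpoint of two such minimizers. The vector $b=\hat\beta-\beta$ is $3n$-sparse and satisfies $Xb=\varepsilon$. By Lemma~\ref{lem:upper}, $\|\hat\beta\|_1\le\|\beta\|_1+M+5n^{0.42}$. With $S$ the support of $\beta$ and $s=\|b\|_2$, this implies
$$
\|b\|_1=\|b_S\|_1+\|\hat\beta\|_1-\|\hat\beta_S\|_1\le M+5n^{0.42}+2\sqrt{|S|}\,s.
$$
By assumption, $\tau\sqrt{|S|/n}=o(t)$. Thus \eqref{eq:shell} gives
$$
(s-t)^2\le o(t)\,s\sqrt{1+s^2}+o(t^2)(1+s^2).
$$
This forces first $s\to0$ and then $s=(1+o(1))t$. By the parallelogram law, any two $n$-sparse minimizers are at distance $o(t)$. Every minimizer lies in their convex hull, and so satisfies $\|\hat\beta-\beta\|_2=(1+o(1))t$. Undoing the scaling and using $t^2\sim1/\log(p/n)$ completes the proof.
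\end{proof}

\subsection{Proof of Theorem~\ref{thm:sym}}

There is nothing to prove along subsequences with $\lambda_n\to\infty$. We may thus assume that $\lambda_n$ has a finite limit, so that $p\ge n^{2.9}$. For the symmetric norm $\|.\|$, let
$$
\omega(R,s)=n^{-1/2}\,\E\max\{h'v:\|v\|\le R,\ \|v\|_2\le s\}.
$$
This function is continuous, concave and positively homogeneous. It tends to zero uniformly in $s$ as $R\to0$, and $\omega(R,1)>\sqrt2$ for large $R$. Hence there is a smallest $R$ such that $\omega(R,s)\ge\sqrt{1+s^2}$ for some $s$. Fix this $R$, and write $t_*=\tan\theta_*$ for such a value of $s$.

By minimality, the concave function $\omega(R,\cdot)$ lies below the convex function $\sqrt{1+s^2}$ and touches it at $t_*$. The tangent at that point separates the two, so
\begin{equation}\label{eq:omega}
\omega(R,s)\le\cos\theta_*+s\sin\theta_*,\qquad\text{with equality at } s=t_*.
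\end{equation}

\begin{lemma}\label{lem:extremal}
We have $t_*\le t+O(n^{-0.1})$.
\end{lemma}

\begin{proof}
All statements about $h$ in this proof hold with probability tending to one. Let $r$ be the projection of $h$ onto $T=\{v:\|v\|\le R\sqrt n\cos\theta_*\}$. By \eqref{eq:omega} and homogeneity,
$$
\E\max\{h'v:v\in T,\|v\|_2\le x\}\le n\cos^2\theta_*+x\sqrt n\sin\theta_*,
$$
with equality at $x_*=\sqrt n\sin\theta_*$. This $x_*$ is thus the maximizer in \eqref{eq:chatterjee}. By that inequality and Gaussian concentration,
$$
\big|\|r\|_2-\sqrt n\sin\theta_*\big|\le n^{0.3},\qquad h'r\le n+2n^{0.8}.
$$

The set $T$ is invariant under the reflections with normals $e=e_j$ and $e=e_j\pm e_l$, where the $e_j$ are the standard basis vectors. The inequality $(h-r)'(v-r)\le0$, applied to the reflection $v$ of $r$, shows that $e'r$ lies between $0$ and $e'h$. Hence $r_j=\phi(h_j)$ for an odd, non-decreasing, $1$-Lipschitz function $\phi$. We take $\phi$ constant beyond $\|h\|_\infty$.

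Since $p\ge n^{2.9}$, we have $\|h\|_\infty\le1.25\tau$. At least $n/2$ entries of $h$ exceed $\tau$ in absolute value, and at least $\sqrt{np}$ exceed $0.65\tau$. As $h'r\le2n$, it follows that
$$
\phi(\tau)\le4/\tau,\qquad\sup\phi\le0.3\tau,\qquad\phi(0.65\tau)\le2\sqrt{n/p}.
$$
The average of the $|h_j|$ is at least $1/2$, so Chebyshev's sum inequality gives $\|r\|_1\le2h'r\le4n$. The entries with $|h_j|<0.65\tau$ therefore contribute at most $8n^{0.05}$ to $\|r\|_2^2$.

Choose $x_0\in[\tau,1.3\tau]$ with $\phi(x_0)=\soft(x_0)$, and put $c=2\phi(x_0)/x_0\in[0,1]$. On $[x_0,\infty)$, we have $\phi\le\soft$ and $\phi(x)+\soft(x)\ge cx$. On $[x_0/2,x_0]$, we have $\phi\ge\soft$ and
$$
\phi(x)+\soft(x)\le\phi(x_0)+\soft(x)\le cx.
$$
The last inequality holds by convexity, since it is an equality at both endpoints. Thus
$$
\phi(x)^2-\soft(x)^2\le cx\,(\phi(x)-\soft(x))\qquad\text{for } x\ge0.65\tau.
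$$
For $0\le x<0.65\tau$, the right-hand side is non-negative. Summing over $x=|h_j|$ yields
$$
\|r\|_2^2-\|\soft(h)\|_2^2\le c\,\big(h'r-h'\soft(h)\big)+8n^{0.05}.
$$
Finally, $h'\soft(h)=n+O_\P(\tau\sqrt n)$ and $\|\soft(h)\|_2^2=n\sin^2\theta+O_\P(\sqrt n)$. Hence $\sin^2\theta_*\le\sin^2\theta+O(n^{-0.2})$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
We first prove an analogue of Proposition~\ref{prop:shell}, again allowing $n-O(1)$ rows. Let $\delta=n^{-1/4}$ and $\mC=\{b:Xb=y,\ \|b\|\le(1+\delta)R\}$. Note that $t_*\to0$ by Lemma~\ref{lem:extremal}.

Apply \eqref{eq:gordon} to $\min_z\max_vz'(Xv-y)$, where $\|z\|_2=1$, $\|v\|\le(1+\delta)R$ and $\|v\|_2\le(1+\delta)t_*$. With overwhelming probability, the comparison value is at least
$$
\sqrt n\Big((1+\delta)\sqrt{1+t_*^2}-\sqrt{1+(1+\delta)^2t_*^2}\Big)-O(\log n)>0.
$$
By convex separation, $\mC$ thus contains a vector of Euclidean norm at most $(1+\delta)t_*$, with overwhelming probability.

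Next, for $s\in\{0,1/n,\dots,1\}$, apply \eqref{eq:gordon} to the minimum of $\|Xb-y\|_2$ over all $b$ with $\|b\|\le(1+\delta)R$ and $s\le\|b\|_2\le s+1/n$. By \eqref{eq:omega}, with overwhelming probability the comparison value is at least
$$
\sqrt n\Big(\sqrt{1+s^2}-(1+\delta)\cos\theta_*-s\sin\theta_*\Big)-O(\log n).
$$
By \eqref{eq:tangent} for $\theta_*$ and a union bound, every $b\in\mC$ with $\|b\|_2\le1$ satisfies $|\|b\|_2-t_*|\le C\sqrt\delta$. The set $\mC$ is convex and contains such a vector, so this bound holds on all of $\mC$. By the parallelogram law, $\mC$ has diameter at most $C\delta^{1/4}\le\eta$.

We pass to subsequences once more. If $t_*<1/\log n$, the leave-one-out margins satisfy $\P(\mu_i\ge1)=o(1/n)$ uniformly in $i$, and Proposition~\ref{prop:char} gives $\P(N=0)\to1$. Otherwise, the argument of Appendix~\ref{app:poisson} applies with $t_*$ in place of $t$. No bound on $\|b\|_\infty$ is needed, since the margins are now exactly Gaussian given the other rows. It gives
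$$
\P(N=0)=\exp(-n\bar\Phi(1/t_*))+o(1).
$$
By Lemmas~\ref{lem:scalar} and \ref{lem:extremal}, $n\bar\Phi(1/t_*)\le(1+o(1))\Lambda_n=\lambda_n+o(1)$, which completes the proof.
\end{proof}

\end{document}
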